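\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amstext,amsfonts,amssymb}

\def\Z{{\mathbb Z}}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{\bf Definition}

\title[Stability of iterated linear operations]{A short proof of the stability\\
of iterated linear operations\\ on sets of positive upper density}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Hegyv\'ari, Hennecart and Plagne proved that successive operations
$X\mapsto aX-bX$ with bounded coprime coefficients soon turn a set of
integers of positive upper density into a periodic set, and produce only
boundedly many different sets. We give a short self-contained proof of
their theorem, with the same bounds. It uses neither Freiman's nor
Kneser's theorem, and no inverse theorem for sets of residues.
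\end{abstract}

\maketitle

\section{\bf Introduction}

Let $a$ and $b$ be positive integers. To a subset $X$ of an Abelian group
the {\em linear operation} $\Gamma_{a,b}$ associates the set
$$
\Gamma_{a,b}(X)=aX-bX=\{ax-bx'\mid x,x'\in X\}.
$$
We are interested in what repeated operations of this kind do to a set
$A\subset\Z$ whose {\em upper density}
$$
\overline d(A)=\limsup_{N\to\infty}\frac{|A\cap\{1,\dots,N\}|}{N}
$$
is positive.

The question goes back to Stewart and Tijdeman \cite{ST}, who treated the
case $a=b=1$, keeping only the nonnegative differences at each step. They
showed that the iterates are constant after at most
$2\log_2(1/\overline d(A))$ steps when $\overline d(A)\le1/2$. Ruzsa
\cite{R} lowered this bound to $2+\log_2(1/\overline d(A)-1)$.
Hegyv\'ari, Hennecart and Plagne \cite{HHP} then allowed bounded coprime
coefficients, which may change from one step to the next. The iterates
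need no longer become constant. The main result of \cite{HHP} says that
they become periodic sets after a logarithmic number of steps, and it
bounds the number of different sets that occur. Our aim is to give a
simpler proof of this result.

We keep the notation of \cite{HHP} for dilates and repeated sums:
$$
nX=\{nx\mid x\in X\},\qquad Xn=\underbrace{X+\cdots+X}_{n\text{ times}}.
$$
If $0\in X$, the sets $Xn$ increase with $n$. A set $X\subset\Z$ is
{\em fully periodic modulo $g$} if $X+g\Z=X$.

\section{\bf A preliminary discussion and plan of the paper}

The proof in \cite{HHP}, which is the only earlier one known to us, has
two parts. To obtain periodicity, the density of $A$ is raised by
Freiman's $3k-3$ theorem until a set of the form $aY-bY$ can be shown to
have bounded gaps. Kneser's theorem is then applied to that set. To count
the iterates, the subsets $U$ of $\Z/g\Z$ with $|aU+bU|=|U|$ are
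classified. We replace these two parts by two observations.

The first is that, when $0\in A$, B\'ezout's identity writes every element
of $A-A$ as a sum of $\max(a,b)$ elements of $aA-bA$. Hence a short
repeated sum of $aA-bA$ is exactly a subgroup of $\Z$, although $aA-bA$
itself may have unbounded gaps \cite[Example 3.5]{HHP}.

The second is that, on subsets of $\Z/g\Z$ containing $0$, an operation
which has already been applied $g$ times acts from then on as a dilation.
Thus all but boundedly many steps are dilations, and the cardinalities of
the iterates never have to be compared.

From \cite{HHP} we retain the expansion of a composition as a sum of
dilates, and the idea of finding a frequently repeated coefficient in it
by the pigeonhole principle (Lemmas 3.3 and 4.3 there). Both are proved
again below. We also bound the length of a shortest sum by packing
disjoint translates along it. This is a folklore way of bounding the
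diameter of a Cayley graph; see \cite{KL} for sharp diameter bounds in
finite Abelian groups.

Section \ref{Scomp} records the formal properties of compositions. The two
observations are proved in Sections \ref{Stools} and \ref{Sres}. The
theorem is stated and deduced in Section \ref{Smain}. In the last section
we note that the same tools give the right order of magnitude for the
number of iterates.

\section{\bf Compositions of linear operations}
\label{Scomp}

Throughout, $L\ge2$ is an integer and $(a_j,b_j)_{j\ge1}$ is a sequence of
pairs of integers with
$$
1\le a_j,b_j\le L,\qquad \gcd(a_j,b_j)=1.
$$
We put $\Gamma_0(X)=X$ and
$\Gamma_k(X)=\Gamma_{a_k,b_k}(\Gamma_{k-1}(X))$ for $k\ge1$. The $r$-th
iterate of a single operation is written $\Gamma_{a,b}^r$.

\begin{defi}
A set $X$ is {\em $t$-stable} if the sequence $(\Gamma_k(X))_{k\ge0}$
takes at most $t$ different values.
\end{defi}

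Since dilation distributes over sums of sets, induction on $k$ gives
\begin{equation}
\label{expansion}
\Gamma_k(X)=\sum_{e_1\in\{a_1,-b_1\}}\cdots\sum_{e_k\in\{a_k,-b_k\}}
(e_1\cdots e_k)X,
\end{equation}
a sum of $2^k$ dilates of $X$. In particular the operations commute with
each other, and translating $X$ merely translates each $\Gamma_k(X)$.

If $\gcd(a,b)=1$, then $ag\Z-bg\Z=g\Z$, so that
\begin{equation}
\label{persist}
\Gamma_{a,b}(X+g\Z)=\Gamma_{a,b}(X)+g\Z\qquad(X\subset\Z).
\end{equation}
Our operations therefore preserve full periodicity modulo $g$.

\section{\bf Additive tools}
\label{Stools}

The density hypothesis is used only in the following lemma.

\begin{lemma}
\label{subgroup}
Let $A\subset\Z$ satisfy $0\in A$ and $\overline d(A)=1/\beta>0$, and let
$d\Z$, $d\ge1$, be the subgroup generated by $A$. Let $a,b\le L$ be
coprime positive integers and $B=aA-bA$. Then $d\le\beta$ and
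$$
Bm=d\Z\qquad\text{for every integer } m\ge2\beta L.
$$
\end{lemma}

\begin{proof}
From $A\subset d\Z$ we get $d\le\beta$ and $Bm\subset d\Z$.

Choose $u\in\{1,\dots,b\}$ with $au\equiv1\pmod b$ and write $au-bv=1$,
so that $0\le v<a$. For $x,y\in A$ we have
$$
x-y=a\bigl(ux+(b-u)y\bigr)-b\bigl(vx+(a-v)y\bigr)\in a(Ab)-b(Aa).
$$
As $0\in A$, the last set is contained in $a(AL)-b(AL)=BL$. Thus
$A-A\subset BL$.

Now let $z\in d\Z$. The set $A-A$ is symmetric and generates $d\Z$, so we
may write $z=z_1+\cdots+z_n$ with $z_i\in A-A$ and $n$ minimal. Put
$s_0=0$ and $s_i=z_1+\cdots+z_i$. The translates
$$
A+s_0,\quad A+s_2,\quad A+s_4,\quad\dots,\quad A+s_{2\lfloor n/2\rfloor}
$$
are pairwise disjoint. Otherwise $s_j-s_i\in A-A$ for some $j\ge i+2$, and
this single term could replace $z_{i+1}+\cdots+z_j$. Each translate has
$|A\cap\{1,\dots,N\}|+O(1)$ elements in $\{1,\dots,N\}$, so there are at
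most $\beta$ of them. Hence $n<2\beta$, and $z\in B(nL)\subset Bm$ because
$0\in B$.
\end{proof}

The next lemma is a variant of the count in \cite[Lemma 4.3]{HHP}.

\begin{lemma}
\label{pigeon}
Among any $2^n$ products, each having $n$ factors taken from
$\{\pm1,\dots,\pm L\}$, some value occurs at least $2^{n/2-4L}$ times.
\end{lemma}

\begin{proof}
A product is determined by the multiset of its factors, so there are at
most $\binom{n+2L}{n}$ values. By the binomial theorem,
$\binom{n+2L}{n}(3/4)^n(1/4)^{2L}\le1$. Some value therefore occurs at
least $2^n(3/4)^n4^{-2L}\ge2^{n/2-4L}$ times.
\end{proof}

\section{\bf Linear operations on a set of residues}
\label{Sres}

\begin{lemma}
\label{dilation}
Let $r\ge g\ge2$ be integers, let $0\in V\subset\Z/g\Z$, and let $a,b$ be
coprime positive integers. Then there is an integer $u$ such that
$$
\Gamma_{a,b}^{r+1}(V)=u\,\Gamma_{a,b}^{r}(V).
$$
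\end{lemma}

\begin{proof}
Let $H$ be the subgroup generated by $V$. The chain
$V\subset V2\subset V3\subset\cdots$ grows strictly until it reaches $H$,
so $Vm=H$ for $m\ge g$.

Let $s\ge g$. In the expansion \eqref{expansion} of $\Gamma_{a,b}^s(V)$,
the term $a^{s-i}(-b)^iV$ appears $\binom si$ times. For $0<i<s$ we have
$\binom si\ge g$, so these copies add up to $a^{s-i}b^iH$. The integers
$a^{s-i}b^i$, $0<i<s$, have greatest common divisor $ab$. Therefore
\begin{equation}
\label{threeterms}
\Gamma_{a,b}^s(V)=a^sV+(-b)^sV+abH.
\end{equation}

Since $a-b$ is coprime to $ab$, the Chinese remainder theorem provides an
integer $u\equiv a-b\pmod{ab}$ which is coprime to $g$. Then $uH=H$ and
$$
ua^r\equiv a^{r+1},\qquad u(-b)^r\equiv(-b)^{r+1}\pmod{ab}.
$$
As $V\subset H$, multiplication by $u$ turns the right-hand side of
\eqref{threeterms} for $s=r$ into the right-hand side for $s=r+1$.
\end{proof}

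\begin{prop}
\label{count}
Let $g\ge1$. Every nonempty set $U\subset\Z/g\Z$ is $g^3L^2$-stable. If
$0\in U$, then $U$ is $g^2L^2$-stable.
\end{prop}

\begin{proof}
A subset of $\Z/g\Z$ has at most $g$ translates, so it is enough to prove
the second assertion. We may assume $g\ge2$.

Call an index $k\ge1$ {\em early} if the pair $(a_k,b_k)$ occurs fewer
than $g$ times among the first $k-1$ pairs. Each pair accounts for at most
$g$ early indices, and there are fewer than $L^2$ possible pairs, since
$(2,2)$ is excluded. So there are fewer than $gL^2$ early indices.

If $k$ is not early, commutativity gives
$\Gamma_{k-1}(U)=\Gamma_{a_k,b_k}^r(V)$ with $r\ge g$, where $V\ni0$ is
obtained from $U$ by the remaining operations. By Lemma \ref{dilation},
$\Gamma_k(U)$ is a dilate of $\Gamma_{k-1}(U)$. Consequently every iterate
is a dilate of one of the at most $gL^2$ sets $\Gamma_j(U)$ with $j=0$ or
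$j$ early. Each of these sets has at most $g$ dilates.
\end{proof}

\section{\bf Periodicity and stability for a set of positive upper density}
\label{Smain}

We can now prove \cite[Theorem 6.1]{HHP}, with an explicit constant.

\begin{thm}[Hegyv\'ari, Hennecart, Plagne]
\label{main}
Let $L\ge2$ be an integer, and let $(a_j,b_j)_{j\ge1}$ be pairs of coprime
positive integers not exceeding $L$. Let $A\subset\Z$ have upper density
$1/\beta>0$. Put
$$
K=\lfloor c(\log_2\beta+L)\rfloor,
$$
where $c$ is any constant with $c\ge11$. Then

{\rm(i)} there is a positive integer $g\le L^{K+1}$ such that
$\Gamma_k(A)$ is fully periodic modulo $g$ for all $k\ge K$,

{\rm(ii)} for any such $g$, the set $A$ is $(K+g^3L^2)$-stable.
\end{thm}

\begin{proof}
(i) Translation affects neither the hypothesis nor the conclusion, so we
assume $0\in A$. Let $d\Z$ be the subgroup generated by $A$, and put
$$
B=a_1A-b_1A,\qquad n=10L+\lceil2\log_2\beta\rceil.
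$$
Apply \eqref{expansion} to the set $B$ and the operations with indices
$2,\dots,n+1$. This writes $\Gamma_{n+1}(A)$ as a sum of $2^n$ dilates of
$B$. By Lemma \ref{pigeon}, some coefficient $\lambda$, with
$1\le|\lambda|\le L^n$, occurs $m$ times, where
$$
m\ge2^{n/2-4L}\ge2^L\beta\ge2\beta L.
$$
If $T$ is the sum of the other terms, Lemma \ref{subgroup} gives
$$
\Gamma_{n+1}(A)=\lambda(Bm)+T=\lambda d\Z+T.
$$
This set is fully periodic modulo $g=|\lambda|d$. By \eqref{persist}, so
are all the later iterates. Finally,
$$
n+1+\log_2\beta\le10L+2+3\log_2\beta\le c(\log_2\beta+L).
$$
Hence $n+1\le K$ and $g\le L^n\beta\le L^{n+\log_2\beta}\le L^{K+1}$.

(ii) Let $U$ be the image of $A$ in $\Z/g\Z$. For $k\ge K$, the set
$\Gamma_k(A)$ is determined by its image in $\Z/g\Z$, which is
$\Gamma_k(U)$. By Proposition \ref{count}, these indices give at most
$g^3L^2$ different sets. The indices $0\le k<K$ give at most $K$ more.
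\end{proof}

\section{\bf Concluding remarks}

\begin{enumerate}
\item All we used about $\beta$ is that $A$ has no more than $\beta$
pairwise disjoint translates. Theorem \ref{main} therefore also holds for
the upper Banach density.

\item For fixed $L$, let $f(\beta)$ be the largest $t$ such that some set
of upper density greater than $1/\beta$ fails to be $t$-stable for some
sequence of pairs as above. The third concluding remark of \cite{HHP}
gives $\log\log\beta+o(1)<\log f(\beta)\ll\log\beta$. In fact
$f(\beta)\asymp_L\beta$ as $\beta\to\infty$, for every $L\ge3$.

For the upper bound, let $\overline d(A)=1/\beta$ and
$m=\lceil2\beta L\rceil$. Suppose first that $0\in A$, and let $d$ be as
in Lemma \ref{subgroup}. Some pair $(a,b)$ occurs more than $m$ times
among the first $mL^2$ pairs. Put $B=aA-bA$. In the expansion of
$\Gamma_{a,b}^m(B)$, the terms $a^{m-1}(-b)B$ and $a(-b)^{m-1}B$ occur $m$
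times each, and by Lemma \ref{subgroup} they add up to $abd\Z$. By
commutativity and \eqref{persist}, the sets $\Gamma_k(A)$ with $k\ge mL^2$
are fully periodic modulo $abd$. They lie in $d\Z$, so Proposition
\ref{count}, applied in $d\Z/abd\Z\cong\Z/ab\Z$, shows that at most $L^6$
of them are different. If $0\notin A$, translation multiplies this count
by at most $abd\le L^2\beta$. Since $mL^2\le L^8\beta$, the set $A$ is
$2L^8\beta$-stable.

For the lower bound, take $A=\{1+3^nx\mid x\ge0\}$, of density $3^{-n}$,
and $(a_j,b_j)=(3,1)$ for all $j$. Then $\Gamma_k(A)=2^k+3^n\Z$ for
$k\ge1$. As $2$ is a primitive root modulo $3^n$, this gives
$2\cdot3^{n-1}$ different sets.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{HHP}
N. Hegyv\'ari, F. Hennecart and A. Plagne,
{\em Iterated compositions of linear operations on sets of positive upper
density}, arXiv:1005.3701.

\bibitem{KL}
B. Klopsch and V. F. Lev,
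{\em How long does it take to generate a group?},
J. Algebra {\bf 261} (2003), 145--171; arXiv:0911.2908.

\bibitem{R}
I. Z. Ruzsa,
{\em Iterated difference sets},
Studia Sci. Math. Hungar. {\bf 22} (1987), 197--202.

\bibitem{ST}
C. L. Stewart and R. Tijdeman,
{\em On density-difference sets of sets of integers},
in: Studies in Pure Mathematics, To the Memory of Paul Tur\'an,
Birkh\"auser, Basel, 1983, 701--710.

\end{thebibliography}

\end{document}
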